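\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\track}{\mathcal{T}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Tie}{\mathsf{Tie}}
\newcommand{\oo}{\mathsf{o}}
\newcommand{\bL}{\overline{\Lambda}}
\newcommand{\bM}{\overline{M}}
\DeclareMathOperator{\Cov}{Cov}
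\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Ent}{Ent}

\title{Sharp error bounds for individual molecule dynamics\\ in reaction network models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We follow $k$ molecules of a stochastic reaction network of volume $V$ over a time interval $[0,T]$, and compare their trajectories with $k$ independent Markov chains driven by the deterministic limit. For mass-action and other smooth kinetics, the total variation distance on path space is $O(k/V)$ plus a term of the order of the probability that two tracked molecules change status in the same reaction. That term is unavoidable and is $O(k^2/V)$. Concentrations are allowed to vanish. If the deterministic solution converges to a linearly stable equilibrium, the first term is at most $Ck\sqrt T/V$ with $C$ independent of $T$, and in the absence of simultaneous changes we find the exact asymptotic error. In particular, the approximation of a single molecule remains valid for all times $T=o(V^2)$, and in general no longer. If only a finite-valued statistic of each trajectory is recorded, the error on a fixed interval is $O(k/V)$ even when simultaneous changes occur.
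\end{abstract}

\section{Introduction}

Single-molecule experiments and cohort studies record the histories of some members of a large interacting population. A convenient way to model such data is to replace the rest of the population by its deterministic limit, and to treat the observed histories as independent. In epidemiology this is known as dynamical survival analysis \cite{KB,DIKR}. As an example, consider the $SIS$ network
\begin{equation}\label{eq:SIS}
 S+I\longrightarrow 2I,\qquad I\longrightarrow S
\end{equation}
in a population of size $V$, with rate constants $1$ and $1/2$. A susceptible individual is infected at the random rate $X^V_I(t)/V$, and the approximation uses instead the solution $Z_I(t)$ of a logistic equation. We ask how many individuals can be followed, and for how long, before any statistical test can detect the difference. For \eqref{eq:SIS} our results give the following answer. As $V,T\to\infty$, the total variation distance between $k$ true histories on $[0,T]$ and their independent approximations is asymptotic to
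\begin{equation}\label{eq:SISanswer}
 \erf\left(\frac{\sqrt{5k(2k+5)T}}{8V}\right),
\end{equation}
uniformly in $k$. The approximation is therefore valid precisely when $k\sqrt T=o(V)$.

For general reaction networks the approximation was established by Cappelletti and Rempala \cite[Theorems 5.2 and 5.3]{CR}. They proved convergence of one tracked molecule on a fixed time interval, assuming that all limiting concentrations stay positive. For mass-action kinetics their estimates give an error of order $V^{-1/2}\log V$ at each fixed time. Earlier, Barbour and Luczak \cite{BL} had coupled whole trajectories of $k$ individuals in metapopulation models with countably many types. Their error is of order $kT\varepsilon_V+k^2T/V$, where $\varepsilon_V$ is the accuracy of the law of large numbers, and so is no better than $kT/\sqrt V$. Graham and M\'el\'eard \cite{GM} obtained the path-space bound $O(k^2/V)$ for Boltzmann-type models. Expectations of smooth functions of the concentrations are known to have errors of order $1/V$ \cite{Gast,GVH,CH}, and entropy bounds for the whole system of jump processes are given in \cite{LZ}.

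The rate $k/V$ was discovered by Lacker \cite{Lacker} for diffusions with pairwise interaction, by means of a hierarchy of entropy inequalities. Arnese and Lacker \cite{AL} recently extended it to nonlinear interactions with six bounded derivatives. The versions in \cite{LLF,AL} that are uniform in time concern marginals at a single time and require a small interaction. These theorems assume non-degenerate Brownian noise and do not apply to reaction networks, where jump rates may vanish, molecules may be created, and several molecules may jump together. In the last case the rate $k/V$ is in fact false on path space.

In this paper we determine the size of the error for reaction networks with smooth kinetics. Theorem~\ref{thm:main} gives the bound $k\sqrt T/V$, up to the probability of a simultaneous jump. It needs no positivity assumption on a fixed interval, and no smallness of the interaction over long ones. Theorem~\ref{thm:exact} identifies the leading constant and shows that the dependence on $k$, $T$ and $V$ is optimal. We are not aware of an earlier result of this kind for any mean-field model. Theorem~\ref{thm:stat} shows that simultaneous jumps do not affect the rate for finite-valued observations.

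As in \cite{Lacker}, we start from the fact that the entropy of the tracked trajectories depends only on the conditional mean of the rates given those trajectories. Instead of using a hierarchy, we estimate this conditional mean from the classical filtering equation \cite{Bremaud}. Each observed jump moves it by $O(1/V)$. It therefore stays within $O(\sqrt k/V)$ of the deterministic solution, although the concentrations themselves fluctuate by $V^{-1/2}$.

Sections~\ref{sec:background} and \ref{sec:cs} introduce the networks and our assumptions on their scaling. Section~\ref{sec:status} defines the joint tracking of several molecules. The results and some applications are in Section~\ref{sec:results}, and the proofs are collected in Appendix~\ref{sec:proofs}.

\section{Background definitions}\label{sec:background}

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm and $\|U\|_p=(E|U|^p)^{1/p}$ for a random variable $U$. For vectors, $z^y=\prod_i z_i^{y_i}$ and $x!=\prod_i x_i!$. For matrices, $A:B=\sum_{i,j}A_{ij}B_{ij}$. The total variation distance is $\dtv(P,Q)=\sup_A|P(A)-Q(A)|$, the relative entropy is $\Ent(P\,|\,Q)$, and $\erf(x)=2\pi^{-1/2}\int_0^x\exp(-u^2)\,du$. The letters $C$ and $c$ denote positive constants that may change from line to line. They never depend on $V$, on $k$, or on the initial statuses of the tracked molecules.

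\subsection{Stochastic reaction networks}
A network consists of $d$ species, identified with the unit vectors of $\RR^d$, and finitely many reactions $r$ of the form $y_r\to y'_r$, with $y_r,y_r'\in\ZZ^d_{\ge0}$. We put $\zeta_r=y'_r-y_r$ and denote by $\Ss$ the linear span of the vectors $\zeta_r$. The molecule counts form a Markov chain $X^V$, in which reaction $r$ fires at rate $\lambda^V_r(x)$ and moves the state from $x$ to $x+\zeta_r$.

\section{Classical scaling}\label{sec:cs}

The following assumption is in force throughout.

\begin{assumption}\label{ass:kin}
The rates have the form
\begin{equation}\label{eq:kin}
 \lambda_r^V(x)=V^{1-\sum_S y_{r,S}}\,\frac{x!}{(x-y_r)!}\,\one_{\{x\ge y_r\}}\,\kappa_r(x/V),
\end{equation}
where $\kappa_r\colon\RR^d_{\ge0}\to\RR_{\ge0}$ has a locally Lipschitz gradient. The initial counts are deterministic, and $|X^V(0)-Vz^*|$ is bounded for some $z^*\in\RR^d_{\ge0}$. With $\lambda_r(z)=z^{y_r}\kappa_r(z)$ and $F=\sum_r\zeta_r\lambda_r$, the solution of $\dot Z=F(Z)$, $Z(0)=z^*$, exists on $[0,T]$.
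\end{assumption}

Constant functions $\kappa_r$ give mass-action kinetics. Michaelis--Menten rates and Hill rates with integer exponents are also covered. Any of the coordinates of $Z$ may vanish. For long time intervals we add a stability condition.

\begin{assumption}\label{ass:stab}
The solution $Z$ exists for all times and converges to a point $z^\infty$ at which $\lambda_r(z^\infty)>0$ for every $r$. The restriction of $J=F'(z^\infty)$ to $\Ss$ has only eigenvalues with negative real part.
\end{assumption}

\section{Molecular status}\label{sec:status}

Following \cite{CR}, we fix a finite set $\track$ of statuses, containing a cemetery $\Delta$, and a map $\sigma$ that assigns a species to each $\tau\ne\Delta$. A molecule of species $S$ has one \emph{part} for each $\tau\in\sigma^{-1}(S)$. For instance, an enzyme--substrate complex may have an enzyme part and a substrate part.

To follow several molecules we must say what happens to them jointly. List the reactant and product molecules of reaction $r$ in some order. A \emph{routing} sends each reactant part to a product part or to $\Delta$. Each reaction is given a probability distribution on routings.

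\begin{definition}\label{def:track}
Place labels $1,\dots,k$ on parts of $k$ distinct molecules, with statuses $\tau_1,\dots,\tau_k$. When a reaction fires, its reactant molecules are drawn uniformly without replacement from those of the required species, and a routing is drawn independently. Labels on the reactants follow the routing. If $k\ge2$, we require that no routing send two parts to the same product part. The status of label $i$ at time $t$ is denoted by $Y_i^V(t)$.
\end{definition}

Let $p_r(\tau,\tau')$ be the probability that a uniformly chosen reactant part of status $\tau$ is routed to status $\tau'$. Then each pair $(Y^V_i,X^V)$ is a tracking stochastic reaction system in the sense of \cite[Definition 4.1]{CR}. Conversely, for $k=1$ every such system is obtained by routing the parts independently.

A pair $e=(\tau,\tau')$ with $\tau\neq\tau'$ is a \emph{move} if $p_r(\tau,\tau')>0$ for some $r$ having $S=\sigma(\tau)$ as a reactant. We write $\tau(e)=\tau$. A label of status $\tau$ makes the move $e$ through reaction $r$ at rate $a^V_{e,r}(x)=p_r(\tau,\tau')y_{r,S}\lambda^V_r(x)/x_S$. Define
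\[
 a_{e,r}(z)=p_r(\tau,\tau')\,y_{r,S}\,z^{y_r-S}\kappa_r(z),\qquad a_e=\sum_r a_{e,r},
\]
with $a_{e,r}=0$ if $y_{r,S}=0$. Expanding the factorials in \eqref{eq:kin} gives, locally uniformly in $z=x/V$,
\begin{equation}\label{eq:expand}
 \frac{\lambda^V_r(x)}V=\lambda_r(z)+\frac{\lambda_r^{(1)}(z)}V+O(V^{-2}),\qquad
 a^V_{e,r}(x)=a_{e,r}(z)+\frac{a_{e,r}^{(1)}(z)}V+O(V^{-2}),
\end{equation}
for continuous functions $\lambda_r^{(1)}$ and $a^{(1)}_{e,r}$ (with $x_S\ge1$ in the second formula). We put $F^{(1)}=\sum_r\zeta_r\lambda^{(1)}_r$ and $a_e^{(1)}=\sum_r a^{(1)}_{e,r}$.

The approximation consists of independent Markov chains $Y_1,\dots,Y_k$, where $Y_i(0)=\tau_i$ and the move $e$ occurs at rate $a_e(Z(t))$. When $Z$ is positive, these are the limit processes of \cite{CR}. We study
\[
 \dist(k,T,V)=\dtv\Big(\text{law of }(Y^V_i(t))_{i\le k,\,t\le T},\ \text{law of }(Y_i(t))_{i\le k,\,t\le T}\Big).
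\]
If $X^V$ explodes before time $T$, the first vector is given an extra cemetery value.

A \emph{tie} is a firing in which at least two labels change status, and $\Tie$ is the event that one occurs in $[0,T]$. The network is \emph{tie-free} if each routing in use changes the status of at most one part.

\section{Results}\label{sec:results}

\subsection{The error for $k$ tracked molecules}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:kin}, for every $T>0$ there is a constant $C$ such that, for all $V$ and $k$,
\begin{equation}\label{eq:main}
 P(\Tie)\le\dist(k,T,V)\le C\left(\frac{k\sqrt T}{V}+P(\Tie)\right),\qquad
 P(\Tie)\le C\,\frac{k(k-1)T}{V}.
\end{equation}
If Assumption~\ref{ass:stab} also holds, the same $C$ can be used for all $T\ge1$. In particular, $\dist(k,T,V)\le Ck\sqrt T/V$ if $k=1$ or if the network is tie-free.
\end{theorem}

Thus $Y_1^V$ and $Y_1$ can be coupled so that their entire trajectories agree with probability $1-O(1/V)$. This coupling need not be the one by common Poisson processes used in \cite{CR}. The next result shows that the bound on $P(\Tie)$ has the right order. It holds in both settings of Theorem~\ref{thm:main}, with the same convention on constants.

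\begin{proposition}\label{prop:tie}
Suppose that a routing used by reaction $r$ changes the statuses $\tau$ and $\tau'$ of two parts of distinct reactant molecules. Let $c_0>0$. Suppose that, for at least $c_0k^2$ ordered pairs $i\ne j$, the three quantities $\lambda_r(Z(t))$, $P(Y_i(t)=\tau)$ and $P(Y_j(t)=\tau')$ all exceed $c_0$ on a subset of $[0,T]$ of measure at least $c_0T$. Then there is $c>0$ such that $P(\Tie)\ge ck^2T/V$ whenever $k^2T/V\le c$.
\end{proposition}

\begin{remark}
Assumption~\ref{ass:kin} is more restrictive than that of \cite{CR} on the regularity of the rates and on the initial counts. The rate $1/V$ is false for the merely Lipschitz kinetics allowed there. Take $0\rightleftharpoons E$ with unit rate constants and $A\to0$ with $\kappa(z)=1+|z_E-1|$, and start from $X^V(0)=(V,V)$. A tracked molecule of $A$ survives to time $T$ with probability
\[
 \exp(-T)\,E\Big[\exp\Big(-\int_0^T|X^V_E(t)/V-1|\,dt\Big)\Big],
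\]
against $\exp(-T)$ in the limit. The central limit theorem \cite[Chapter 11]{EK} and Fatou's lemma give $\liminf_V\sqrt V\,\dist(1,T,V)>0$. A similar obstruction for diffusions is noted in \cite{AL}.
\end{remark}

\subsection{The exact error over long time intervals}\label{sec:exact}

Suppose that Assumption~\ref{ass:stab} holds and that the functions $\kappa_r$ are $C^2$. In the following definitions all functions are evaluated at $z^\infty$. Let $B=\sum_r\lambda_r\zeta_r\zeta_r^\top$, and define the matrix $\Sigma$ and the vector $b\in\Ss$ by
\[
 \Sigma=\int_0^\infty\exp(Jt)\,B\,\exp(Jt)^\top dt,\qquad Jb+\tfrac12\nabla^2F:\Sigma+F^{(1)}=0.
\]
These are the stationary covariance and bias of the refined mean-field approximation \cite{GVH}. For each move $e$ put
\[
 \beta_e=\nabla a_e\cdot b+\tfrac12\nabla^2a_e:\Sigma+a^{(1)}_e,\qquad
 g_e=\frac1{a_e}\Big(\Sigma\nabla a_e+\sum_ra_{e,r}\zeta_r\Big)\in\Ss .
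\]
The vector $g_e/V$ will turn out to be the change in the conditional mean of the concentrations when the move $e$ is observed.

Suppose that the moves make $\track\setminus\{\Delta\}$ a closed communicating class. Let $(Y^\circ(t))_{t\in\RR}$ be the stationary chain with rates $a_e$, let $M_e^\circ$ be its compensated count of moves $e$, and let
\[
 \mu^\circ=\sum_e\int_{-\infty}^0\exp(-Js)\,g_e\,dM^\circ_e(s).
\]
Finally, define
\[
 v_1=\sum_e\frac{E\big[\one_{\{Y^\circ(0)=\tau(e)\}}(\nabla a_e\cdot\mu^\circ+\beta_e)^2\big]}{a_e},\qquad
 v_2=\sum_e\frac{P(Y^\circ(0)=\tau(e))\,E\big[(\nabla a_e\cdot\mu^\circ)^2\big]}{a_e}.
\]

\begin{theorem}\label{thm:exact}
In the setting just described, suppose that $X^V(0)=Vz^*$, and that $k=1$ or the network is tie-free. Let $V,T\to\infty$, and let $k$ vary in any way such that $k\sqrt T/V$ stays bounded. Then
\begin{equation}\label{eq:exact}
 \dist(k,T,V)=\erf\left(\frac{\sqrt{T\,(kv_1+k(k-1)v_2)}}{\sqrt8\;V}\right)+o\left(\frac{k\sqrt T}V\right).
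\end{equation}
If $v_1,v_2>0$, then $\dist(k,T,V)\to1$ when $V$, $T$ and $k\sqrt T/V$ all tend to infinity. Moreover, there is then $c>0$ such that $\dist(k,T,V)\ge c\min\{1,k\sqrt T/V\}$ for all $k$ and all sufficiently large $T$ and $V$.
\end{theorem}

For networks with ties and $k\ge2$ we determine the order of the error, through Theorem~\ref{thm:main} and Proposition~\ref{prop:tie}, but not its constant.

\subsection{Statistics of single-molecule trajectories}

Ties can be detected only by comparing jump times closely. They cost nothing in the rate if one records, for example, the status of each molecule at finitely many given times.

\begin{theorem}\label{thm:stat}
Let Assumption~\ref{ass:kin} hold, fix $T$, and let $\psi$ be a measurable function from status trajectories on $[0,T]$ to a finite set. There is a constant $C_\psi$ such that, for all $V$ and $k$ and all initial statuses with $z^*_{\sigma(\tau_i)}>0$,
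\[
 \dtv\Big(\text{law of }(\psi(Y_i^V))_{i\le k},\ \text{law of }(\psi(Y_i))_{i\le k}\Big)\le C_\psi\,\frac kV.
\]
\end{theorem}

\subsection{Applications}

\begin{example}
Consider the tie-free network \eqref{eq:SIS}, with $z_S^*+z_I^*=1$, $z^*_I>0$ and $X^V(0)=Vz^*$. Using $z_I$ as the coordinate, $F(z)=z/2-z^2$, so that
\[
 z^\infty=\tfrac12,\qquad J=-\tfrac12,\qquad B=\Sigma=\tfrac12,\qquad b=-1.
\]
For an infection, $(a_e,\nabla a_e,\beta_e,g_e)=(\frac12,1,-1,2)$. For a recovery these values are $(\frac12,0,0,-1)$. Hence $\mu^\circ$ is the stationary value of a process with drift $-\mu/2-1$ in status $S$ and $-\mu/2+1/2$ in status $I$, which jumps by $2$ at infections and by $-1$ at recoveries. Let $\one_S$ be the indicator of $Y^\circ(0)=S$. The stationary moment equations give
\[
 E[(\mu^\circ)^2]=\tfrac54,\qquad E[\one_S\,\mu^\circ]=-\tfrac12,\qquad E[\one_S\,(\mu^\circ)^2]=\tfrac{11}{16}.
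\]
Therefore $v_1=35/8$ and $v_2=5/4$, which proves \eqref{eq:SISanswer}.
\end{example}

\begin{example}
Consider the mass-action network $E+S\rightleftharpoons C\to E+P$, started with positive concentrations of $E$ and $S$ and with no complex or product. This initial condition is excluded in \cite{CR}. Fix $T$. If only enzymes, or only substrates, are tracked, the network is tie-free and the error is $O(k/V)$. If half of the labels are on enzymes and half on substrates, binding produces ties. By Theorem~\ref{thm:main} and Proposition~\ref{prop:tie}, whole trajectories are then approximated if and only if $k=o(\sqrt V)$. By Theorem~\ref{thm:stat}, their values at finitely many given times are still approximated whenever $k=o(V)$.
\end{example}

\appendix
\section{Proofs}\label{sec:proofs}

We treat two regimes together.
\begin{itemize}
\item In regime (F), $T$ is fixed. We set $T_0=T$ and $c_*=1$.
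\item In regime (S), Assumption~\ref{ass:stab} holds and $1\le T\le V^3$; for larger $T$ the bounds are trivial. Since $a_e(z^\infty)>0$ for every move, we can fix $T_0$ and $c_*\in(0,1]$ such that $a_e(Z(t))\ge c_*$ for all $e$ and all $t\ge T_0$.
\end{itemize}
Constants may depend on $T_0$. We may assume that $V$ is large. Note that $k\le CV$, because the labels start on distinct molecules.

Let $n$ be the largest number of reactant parts of a reaction. A part never carries two labels, so at most $n$ labels are involved in any firing. We write $\delta U(t)=U(t)-U(t-)$ for the jumps of a process.

We use the Burkholder--Rosenthal inequality \cite{Burk} in its continuous-time form. If $M$ is a martingale with $M_0=0$ and jumps bounded by $\rho$, then for $p\ge2$
\begin{equation}\label{eq:BR}
 \Big\|\sup_{s\le t}|M_s|\Big\|_p\le C_p\big(\|\langle M\rangle_t^{1/2}\|_p+\rho\big).
\end{equation}

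\subsection{Estimates for the concentrations}

Put $D_t=X^V(t)/V-Z(t)$. Multiply all the $\kappa_r$ by a smooth, compactly supported function with values in $[0,1]$ that equals one within distance $2$ of the trajectory of $Z$. The old and new systems can be coupled to agree until $|D_t|>1$. By Lemma~\ref{lem:moments}, applied to the new system, this changes all probabilities by $O(V^{-2})$, which is negligible in each of our statements.

We work with the new system from now on. It is a finite Markov chain, $D$ is bounded, and the functions $\lambda_r$ and $a_e$ are compactly supported with Lipschitz gradients. With $J_t=F'(Z(t))$ we have
\begin{equation}\label{eq:D}
 D_t=D_0+\int_0^t(J_sD_s+R_s)\,ds+M_t,\qquad |R_s|\le C(|D_s|^2+1/V),
\end{equation}
where $R_s=V^{-1}\sum_r\zeta_r\lambda^V_r(X^V(s))-F(Z(s))-J_sD_s$. The martingale $M$ has jumps $O(1/V)$, and $d\langle M\rangle_t/dt=O(1/V)$. Both $R$ and $M$ take values in $\Ss$, and $J_t$ maps $\RR^d$ into $\Ss$.

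Let $\Phi(t,s)$ be the propagator of $\dot u=J_tu$ on $\Ss$. In regime (S) we have $J_t\to J$, so a quadratic Lyapunov function for $J$ gives
\begin{equation}\label{eq:Phi}
 |\Phi(t,s)|\le C\exp(-c(t-s)),\qquad s\le t.
\end{equation}

\begin{lemma}\label{lem:moments}
For all $p\ge2$ and $t\le T$ we have $\|D_t\|_p\le C_pV^{-1/2}$. Moreover, $P(\sup_{t\le T}|D_t|>1)\le CV^{-2}$.
\end{lemma}
\begin{proof}
In regime (F), Gronwall's inequality and \eqref{eq:BR} give $\|\sup_{t\le T}|D_t|\|_p\le C_pV^{-1/2}$, which implies both claims. In regime (S), write
\begin{equation}\label{eq:Duhamel}
 D_t=D_0+\int_0^t\Phi(t,s)(J_sD_0+R_s)\,ds+W_t,\qquad W_t=\int_0^t\Phi(t,s)\,dM_s.
\end{equation}
By \eqref{eq:BR} and \eqref{eq:Phi}, $\|W_l\|_p\le C_pV^{-1/2}$ for every $l$. For $t\in[l,l+1]$ we have $W_t=\Phi(t,l)(W_l+\int_l^t\Phi(s,l)^{-1}dM_s)$, so the same bound holds for $\sup_{[l,l+1]}|W|$. A union bound shows that the event $\{\sup_{t\le V^3}|W_t|>V^{-1/3}\}$ has probability $O(V^{-q})$ for every $q$.

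Outside this event, $|D_t|\le C/V+C\sup_{s<t}|D_s|^2+V^{-1/3}$. For large $V$, then, $|D_t|$ never exceeds $2V^{-1/3}$, and \eqref{eq:Duhamel} gives $|D_t|\le|W_t|+CV^{-2/3}$. Since $D$ is bounded, the lemma follows.
\end{proof}

To allow vanishing concentrations we use the weighted norms
\[
 |u|_{t,\epsilon}=\max_S\frac{|u_S|}{\sqrt{Z_S(t)+\epsilon}},\qquad 0<\epsilon\le1.
\]
They satisfy $|u|\le C|u|_{t,\epsilon}$. Part (a) of the next lemma is Glaeser's inequality \cite{Glaeser} in square-root coordinates.

\begin{lemma}\label{lem:weights}
Let $s\le t\le T_0$. The following hold with constants independent of $\epsilon$.
\begin{enumerate}
\item[(a)] If $f$ is one of the functions $\lambda_r$ or $a_e$, then $|\nabla f(Z(t))\cdot u|\le C\sqrt{f(Z(t))+\epsilon}\;|u|_{t,\epsilon}$.
\item[(b)] $Z_S(s)\le CZ_S(t)$. If $\zeta_{r,S}\ne0$, then $\int_0^t\lambda_r(Z(s))\,ds\le CZ_S(t)$.
\item[(c)] For bounded measurable $(u_s)$, $\ \big|\int_0^t(J_su_s)_S\,ds\big|^2\le C(Z_S(t)+\epsilon)\int_0^t|u_s|^2_{s,\epsilon}\,ds$.
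\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi(w)$ be the value of $f$ when $z_S$ is replaced by $w^2$. This function is non-negative on $\RR$, and $\varphi'$ has a Lipschitz constant $L$ that does not depend on the other coordinates. Thus $0\le\varphi(w-\varphi'(w)/L)\le\varphi(w)-\varphi'(w)^2/(2L)$, which says that $z_S(\partial_Sf)^2\le Cf$. Since $\nabla f$ is bounded, (a) follows.

If $\zeta_{r,S}<0$, then $y_{r,S}\ge1$ and $\lambda_r(z)\le Cz_S$. Hence $\dot Z_S\ge-CZ_S+\sum_{r:\zeta_{r,S}>0}\lambda_r(Z)$. Integration gives the first claim of (b), and the second when $\zeta_{r,S}>0$. When $\zeta_{r,S}<0$, the second claim follows from the first.

Finally, $(J_su)_S=\sum_r\zeta_{r,S}\nabla\lambda_r(Z(s))\cdot u$, so (c) follows from (a), (b) and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:sqrt}
For $t\le T_0$,
\[
 \|D_{t,S}\|_4^2\le\frac CV\Big(Z_S(t)+\frac1V\Big),\qquad E\big[\lambda_r^V(X^V(t))\big]\le C\big(V\lambda_r(Z(t))+1\big).
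\]
Moreover, for $t\le T$, any non-negative random variable $\Lambda=a_e(X^V(t)/V)+O(1/V)$ satisfies $\|\sqrt\Lambda-\sqrt{a_e(Z(t))}\|_4\le CV^{-1/2}$.
\end{lemma}
\begin{proof}
Let $t\le T_0$, $\Gamma_t=|D_t|_{t,1/V}+V^{-1/2}$ and $\phi(t)=\|\Gamma_t\|_4^2$. Let $f$ be $\lambda_r$ or $a_e$, and let $\Lambda=f(X^V(t)/V)+O(1/V)$ be non-negative. Taylor's formula and Lemma~\ref{lem:weights}(a) give
\[
 |\Lambda-f(Z(t))|\le C\big(\sqrt{f(Z(t))}\,\Gamma_t+\Gamma_t^2\big).
\]
Considering separately the cases $\sqrt{f(Z(t))}\ge\Gamma_t$ and $\sqrt{f(Z(t))}<\Gamma_t$, we obtain
\begin{equation}\label{eq:sqrt}
 \big|\sqrt\Lambda-\sqrt{f(Z(t))}\big|\le C\Gamma_t .
\end{equation}
In particular $\lambda^V_r(X^V(t))/V\le C(\lambda_r(Z(t))+\Gamma_t^2)$. By Lemma~\ref{lem:weights}(b), the $S$-coordinate of $M$ has predictable variation at most $CV^{-1}(Z_S(t)+\int_0^t\Gamma_s^2ds)$. Also $\|R_s\|_4\le C/V$ by Lemma~\ref{lem:moments}. Using \eqref{eq:BR} and Lemma~\ref{lem:weights}(c) in \eqref{eq:D}, we find
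\[
 \|D_{t,S}\|_4^2\le \frac C{V^2}+C\Big(Z_S(t)+\frac1V\Big)\int_0^t\phi(s)\,ds+\frac CV\Big(Z_S(t)+\int_0^t\phi(s)\,ds\Big).
\]
Dividing by $Z_S(t)+1/V$ gives $\phi(t)\le C/V+C\int_0^t\phi$, so $\phi(t)\le C/V$. Together with \eqref{eq:sqrt}, this proves all the claims for $t\le T_0$. For $t>T_0$, the last claim follows from $a_e(Z(t))\ge c_*$ and Lemma~\ref{lem:moments}.
\end{proof}

\subsection{Removing the ties}

\begin{lemma}\label{lem:aux}
There is a finite Markov chain $\Xi$, with a deterministic initial state and with components $X^V$ and $\widehat Y=(\widehat Y_1,\dots,\widehat Y_k)$, that has the following properties.
\begin{enumerate}
\item[(a)] $X^V$ keeps its transition rates, and no two labels jump together. Label $i$ makes the move $e$ at a rate
\[
 \Lambda_{i,e}=I_{i,e}\,\big(a_e(X^V/V)+O(1/V)\big),\qquad\text{where } I_{i,e}=\one_{\{\widehat Y_i=\tau(e)\}}.
\]
\item[(b)] The laws of $\widehat Y$ and $(Y_i^V)_{i\le k}$ on $[0,T]$ are at distance at most $(n+1)P(\Tie)$.
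\item[(c)] For $t\le T_0$, $\ E\sum_{s\le t}\one_{\{\widehat Y\text{ jumps at }s\}}|\delta X^V_S(s)|^2\le C(kZ_S(t)+1)$.
\end{enumerate}
If $k=1$ or the network is tie-free, $\Xi$ is the original system.
\end{lemma}
\begin{proof}
In a given state of the original system, let $\alpha$ be the rate of ties, and let $\alpha_{i,e}$ be the rate of ties in which label $i$ makes the move $e$. Then $\sum_{i,e}\alpha_{i,e}\le n\alpha$.

We modify the system in two ways. A tie changes $X^V$ as before but changes no status. In addition, at rate $\alpha_{i,e}$, label $i$ makes the move $e$ while $X^V$ stays fixed. At the time $\eta$ of the first transition of either kind, the chain passes permanently to a second mode. In this mode $X^V$ keeps its rates, and each label jumps separately from $X^V$ and from the other labels, at the rates $a_e(X^V/V)$. Property (a) follows from \eqref{eq:expand}.

The original and modified systems can be coupled to agree before $\eta$, and
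\[
 P(\eta\le T)\le(n+1)\,E\int_0^{T\wedge\eta}\alpha\,dt\le(n+1)P(\Tie).
\]
The last step holds because the expectation is the probability that $\eta\le T$ and that $\eta$ is caused by a tie. This proves (b).

Joint jumps of $\widehat Y$ and $X^V$ occur only before $\eta$. It is therefore enough to prove (c) for the original system, and we do this label by label. Each label contributes at most $C$. This settles the case $k=1$, and it accounts for the labels with $z^*_{\sigma(\tau_i)}=0$, whose number is bounded.

For any other label $i$, consider the system in which all $N\ge cV$ initial molecules of species $\sigma(\tau_i)$ carry a label of status $\tau_i$. These labels are exchangeable, and at most $n$ of them are involved in a firing. The contribution of label $i$ is thus at most
\[
 \frac nN\sum_r\zeta_{r,S}^2\int_0^tE\big[\lambda^V_r(X^V(s))\big]ds\le C\Big(Z_S(t)+\frac1V\Big),
\]
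by Lemmas~\ref{lem:weights}(b) and \ref{lem:sqrt}. Summing over $i$ and using $k\le CV$ gives (c).
\end{proof}

\subsection{Estimates for the filter}

Let $\F_t$ be the filtration of $\widehat Y$, and let $\pi_t$ be the conditional law of $\Xi_t$ given $\F_t$. Let $\mathcal A$ be the generator of $\Xi$, and let $q_{i,e}(\xi,\xi')$ be the rates of those transitions in which label $i$ makes the move $e$. The number $N_{i,e}$ of such transitions has $\F_t$-intensity $\bL_{i,e}=\pi_t(\Lambda_{i,e})$. We put $\bM_{i,e}=N_{i,e}-\int\bL_{i,e}\,dt$.

For a function $f(t,\xi)$ that is $C^1$ in $t$, the filtering equation for a partially observed finite chain \cite[Chapter IV]{Bremaud} reads
\begin{equation}\label{eq:filter}
 d\pi_t(f)=\pi_t\big((\partial_t+\mathcal A)f\big)\,dt+\sum_{i,e}G_{i,e}(f)\,d\bM_{i,e},\qquad
 G_{i,e}(f)=\frac{\Cov_\pi(f,\Lambda_{i,e})+\pi(K_{i,e}f)}{\bL_{i,e}}.
\end{equation}
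Here $K_{i,e}f(\xi)=\sum_{\xi'}q_{i,e}(\xi,\xi')(f(\xi')-f(\xi))$, the coefficients $G_{i,e}$ are evaluated at $t-$, and $0/0=0$. The quantity $G_{i,e}(f)$ is the change in $\pi(f)$ prescribed by Bayes' rule when the move is observed.

\begin{lemma}\label{lem:cov}
For bounded random variables $U$ and $\Lambda\ge0$ and any constant $\gamma$,
\[
 |\Cov(U,\Lambda)|^2\le64\,E[\Lambda]\;\|U\|_4^2\,\|\sqrt\Lambda-\gamma\|_4^2 .
\]
\end{lemma}
\begin{proof}
With $\gamma_0=E\sqrt\Lambda$, the covariance equals $E[(U-EU)(\sqrt\Lambda-\gamma_0)(\sqrt\Lambda+\gamma_0)]$. Apply H\"older's inequality with exponents $4,4,2$. The three norms are at most $2\|U\|_4$, $2\|\sqrt\Lambda-\gamma\|_4$ and $2\sqrt{E\Lambda}$.
\end{proof}

Apply this lemma under $\pi_t$ with $\gamma=I_{i,e}\sqrt{a_e(Z(t))}$, take expectations, and use the Cauchy--Schwarz inequality and Lemma~\ref{lem:sqrt}. Bound the term $\pi(K_{i,e}f)$ by the Cauchy--Schwarz inequality as well. For $t\le T$ we obtain
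\begin{equation}\label{eq:QV}
 E\sum_{i,e}\bL_{i,e}|G_{i,e}(f)|^2\le\frac{Ck}V\|f(t,\Xi_t)\|_4^2+2E\sum_{i,e}\sum_{\xi'}q_{i,e}(\Xi_t,\xi')\,|f(t,\xi')-f(t,\Xi_t)|^2 .
\end{equation}
The following estimate is the main step of the proof.

\begin{lemma}\label{lem:key}
Let $m_t=E[D_t\mid\F_t]$. For $t\le T$ we have $E|m_t|^2\le Ck/V^2$ and
\begin{equation}\label{eq:key}
 E\big|\bL_{i,e}(t)-I_{i,e}(t)\,a_e(Z(t))\big|^2\le\frac{Ck}{V^2}\Big(a_e(Z(t))+\frac1k\Big).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:D} and \eqref{eq:filter},
\begin{equation}\label{eq:m}
 m_t=D_0+\int_0^t\big(J_sm_s+\pi_s(R_s)\big)ds+\mathcal M_t,\qquad\mathcal M_t=\sum_{i,e}\int_0^tG_{i,e}(D)\,d\bM_{i,e},
\end{equation}
and $\|\pi_s(R_s)\|_2\le C/V$ by Lemma~\ref{lem:moments}.

First let $t\le T_0$. Integrate \eqref{eq:QV} over $[0,t]$, with $f$ the $S$-coordinate of $D$. Lemmas~\ref{lem:sqrt} and \ref{lem:weights}(b) bound the first term, and Lemma~\ref{lem:aux}(c) bounds the second. Since $1/V\le C/k$, the result is
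\[
 E|\mathcal M_{t,S}|^2\le\frac{Ck}{V^2}\Big(Z_S(t)+\frac1k\Big).
\]
The terms $D_0$ and $\int\pi_s(R_s)ds$ have second moments $O(V^{-2})$, so they obey the same bound. Lemma~\ref{lem:weights}(c) with $\epsilon=1/k$ now gives
\[
 E|m_t|^2_{t,1/k}\le\frac{Ck}{V^2}+C\int_0^tE|m_s|^2_{s,1/k}\,ds.
\]
Hence $E|m_t|^2_{t,1/k}\le Ck/V^2$ for $t\le T_0$.

In regime (S), \eqref{eq:QV} and Lemma~\ref{lem:moments} give $E\sum_{i,e}\bL_{i,e}|G_{i,e}(D)|^2\le Ck/V^2$ for all $t\le T$. The martingale $\mathcal M$ takes values in $\Ss$. Solving \eqref{eq:m} as in \eqref{eq:Duhamel} and using \eqref{eq:Phi}, we get $E|m_t|^2\le Ck/V^2$ for all $t\le T$.

Finally, Taylor's formula gives
\[
 \bL_{i,e}-I_{i,e}\,a_e(Z(t))=I_{i,e}\nabla a_e(Z(t))\cdot m_t+O\big(\pi_t(|D|^2)+1/V\big),
\]
and the remainder has second moment $O(V^{-2})$. So \eqref{eq:key} follows from Lemma~\ref{lem:weights}(a) if $t\le T_0$, and from $a_e(Z(t))\ge c_*$ otherwise.
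\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:tie}}

A finite family of counting processes without common jumps has a law determined by its bounded predictable intensities in its own filtration, and likelihood ratios are given by the usual exponential formula \cite{Jacod}. The next lemma combines the resulting entropy bound with a coupling like that of \cite{BL}. The coupling handles intensities that are close to zero.

\begin{lemma}\label{lem:tv}
Let $P$ and $Q$ be two such laws on $[0,T]$, with intensities $\alpha_j$ and $\gamma_j$. Let $\mathcal B_j$ be predictable sets outside which $\gamma_j$ is bounded away from zero. Then
\[
 \dtv(P,Q)\le2E_P\int_0^T\sum_j\one_{\mathcal B_j}|\alpha_j-\gamma_j|\,dt
 +3\Big(E_P\int_0^T\sum_j\one_{\mathcal B_j^c}\frac{(\alpha_j-\gamma_j)^2}{\gamma_j}\,dt\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $P'$ have intensities $\alpha_j$ on $\mathcal B_j$ and $\gamma_j$ elsewhere. Then
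\[
 \Ent(P\,|\,P')=E_P\int_0^T\sum_j\one_{\mathcal B^c_j}\big(\alpha_j\log(\alpha_j/\gamma_j)-\alpha_j+\gamma_j\big)dt.
\]
By $\log x\le x-1$ and Pinsker's inequality, $\dtv(P,P')$ is at most the square root in the statement.

Put $A_t=\int_0^t\sum_j\one_{\mathcal B_j}|\alpha_j-\gamma_j|\,ds$, and couple $P'$ and $Q$ by thinning the same Poisson measures. While the paths agree, they separate with hazard $dA_t$. Stopping when $A$ reaches $1$ gives
\[
 \dtv(P',Q)\le E_{P'}[A_T\wedge1]+P'(A_T\ge1)\le2E_{P'}[A_T\wedge1]\le2E_P[A_T]+2\dtv(P,P').
\]
The triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Independent chains with bounded rates almost surely have no common jump, so $\dist\ge P(\Tie)$.

For the upper bound, apply Lemma~\ref{lem:tv} to the laws of $\widehat Y$ and $(Y_i)_{i\le k}$. The intensities are $\bL_{i,e}$ and $I_{i,e}a_e(Z(t))$, and we take
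\[
 \mathcal B_{i,e}=\{I_{i,e}(t-)\,a_e(Z(t))<c_*/k\}.
\]
Both intensities vanish when $I_{i,e}=0$. Hence the first integral involves only times $t\le T_0$ at which $a_e(Z(t))<1/k$, and by \eqref{eq:key} it is at most $Ck/V$. Outside $\mathcal B_{i,e}$ we have $a_e+1/k\le Ca_e$, so by \eqref{eq:key} the second integral is at most $Ck^2T/V^2$. Lemma~\ref{lem:aux}(b) now gives the upper bound on $\dist$.

Call a firing a \emph{meeting} if it uses two different labelled molecules. Before the first meeting the labels lie on different molecules, so no tie can precede it. Two given molecules, of species $S$ and $S'$, are used together by reaction $r$ at a rate of at most $C\lambda^V_r(x)/(x_S(x_{S'}-\one_{\{S=S'\}}))$. This rate is zero unless $y_r\ge S+S'$, and in that case it is $O(1/V)$ by \eqref{eq:kin}. Thus a meeting occurs by time $T$ with probability at most $Ck(k-1)T/V$.
\end{proof}

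\begin{proof}[Proof of Proposition~\ref{prop:tie}]
Let $E_{ij}(t)$ be the event that there has been no meeting by time $t$, that $Y_i^V(t)=\tau$ and $Y^V_j(t)=\tau'$, and that $\lambda_r(X^V(t)/V)\ge c_0/2$. On this event, a tie involving $i$ and $j$ occurs at rate at least $c/V$. A firing involves at most $n^2$ pairs of labels, so
\[
 P(\Tie)\ge\frac cV\sum_{i\ne j}\int_0^TP(E_{ij}(t))\,dt.
\]
For the pairs and times in the hypothesis, $P(E_{ij}(t))\ge c_0^2-Ck^2T/V$. This follows from Theorem~\ref{thm:main} for two labels, the bound on meetings, and Lemma~\ref{lem:moments}. The right-hand side is at least $c_0^2/2$ when $k^2T/V$ is small, which proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

Put $\varepsilon=k\sqrt T/V$. We are in regime (S), $\Xi$ is the original system, $D_0=0$, and $k/V\to0$. Functions written without an argument are evaluated at $z^\infty$. For a process $\theta$, we write $\theta_t=\oo(w)$ if
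\[
 \sup_{t\le T}\|\theta_t\|_2\le Cw\qquad\text{and}\qquad\lim_{u\to\infty}\limsup_{V\to\infty}\sup_{u\le t\le T}\|\theta_t\|_2/w=0.
\]
This property is preserved by integration against an exponentially decaying kernel. Since $T\to\infty$, it implies $\int_0^TE|\theta_t|^2dt=o(Tw^2)$.

\medskip\noindent\emph{Step 1: the conditional covariance.}
Apply \eqref{eq:filter} to $f=VDD^\top$, and put $A_t=\pi_t(f)$. By Lemma~\ref{lem:moments}, the drift of $A$ is $J_tA_t+A_tJ_t^\top+B(Z(t))$ up to an error $O(V^{-1/2})$ in $L^2$. Since $\|f\|_4\le C$ and the jumps of $f$ are $O(|D|+1/V)$, the right-hand side of \eqref{eq:QV} is $O(k/V)$. All these matrices lie in $\Ss\otimes\Ss$. By variation of constants and \eqref{eq:Phi}, $A_t$ is within $C\sqrt{k/V}$ in $L^2$ of $\int_0^t\Phi(t,s)B(Z(s))\Phi(t,s)^\top ds$. Hence
\begin{equation}\label{eq:A}
 A_t=\Sigma+\oo(1).
\end{equation}

\medskip\noindent\emph{Step 2: the jumps of the filter.}
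Up to errors $O(V^{-1/2})$ in $L^2$, uniformly in $i$, we have
\[
 V\Cov_\pi(D,\Lambda_{i,e})=I_{i,e}(A_t-Vm_tm_t^\top)\nabla a_e(Z(t)),\qquad
 V\pi(K_{i,e}D)=I_{i,e}\sum_ra_{e,r}(Z(t))\zeta_r.
\]
The variable $V|m_t|^2$ has mean $O(k/V)$ and is bounded in $L^4$, so it tends to zero in $L^2$. With \eqref{eq:A}, this gives $\bL_{i,e}(VG_{i,e}(D)-g_e)=\oo(1)$.

For $t\ge T_0$, the event $\{I_{i,e}=1,\ \bL_{i,e}<c_*/2\}$ has probability $O(V^{-q})$ for every $q$, by Lemma~\ref{lem:moments}. Moreover $|G_{i,e}(D)|\le C$, because it is a difference of two conditional means of $D$. Using \eqref{eq:QV} for $t\le T_0$, we conclude that
\begin{equation}\label{eq:gain}
 \Big(\sum_{i,e}\bL_{i,e}\,|VG_{i,e}(D)-g_e|^2\Big)^{1/2}=\oo(\sqrt k).
\end{equation}

\medskip\noindent\emph{Step 3: the conditional rates.}
Define the path functionals
\[
 M_{i,e}(t)=N_{i,e}(t)-\int_0^tI_{i,e}\,a_e(Z(s))\,ds,\qquad
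 \mu_t=\sum_{i,e}\int_0^t\exp(J(t-s))\,g_e\,dM_{i,e}(s).
\]
Let $P$ be the law of the true trajectories and $Q$ the law of the independent ones. Under $Q$ the $M_{i,e}$ are martingales, so $\|\mu_t\|_4\le C\sqrt k$ by \eqref{eq:BR}. The same bound holds under $P$. Indeed, replacing $M_{i,e}$ by $\bM_{i,e}$ changes $\mu_t$ by $O(k/\sqrt V)=O(\sqrt k)$ in $L^4$, by Lemma~\ref{lem:moments}. By \eqref{eq:key}, this change is only $O(k^{3/2}/V)=o(\sqrt k)$ in $L^2$.

A second-order Taylor expansion, \eqref{eq:expand} and \eqref{eq:A} give $V\pi_t(R_t)=-Jb+\oo(1)$. Now solve \eqref{eq:m} by variation of constants. Use \eqref{eq:gain}, and the fact that $\Phi(t,t-u)\to\exp(Ju)$ on $\Ss$ as $t\to\infty$, with the domination \eqref{eq:Phi}. The result is $Vm_t=b+\mu_t+\oo(\sqrt k)$. Expanding $\Lambda_{i,e}$ to second order then gives, uniformly in $i$,
\begin{equation}\label{eq:rates}
 V\big(\bL_{i,e}-I_{i,e}\,a_e(Z(t))\big)=I_{i,e}\,(\nabla a_e\cdot\mu_t+\beta_e)+\oo(\sqrt k).
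\end{equation}

Let $h_e(t)=(\nabla a_e\cdot\mu_{t-}+\beta_e)/(Va_e)$ if $t\ge T_0$ and this number lies in $[-\frac12,\frac12]$, and let $h_e(t)=0$ otherwise. By the fourth moment bound, the truncation changes $Vh_e$ by $\oo(\sqrt k)$ under both $P$ and $Q$. Let $\widetilde Q$ be the law with intensities $I_{i,e}\,a_e(Z(t))(1+h_e(t))$. Apply Lemma~\ref{lem:tv} with the same sets $\mathcal B_{i,e}$ as before. The times $t\le T_0$ contribute $O(k/V)=o(\varepsilon)$ by \eqref{eq:key}, and the later times contribute $o(\varepsilon)$ by \eqref{eq:rates}. Thus
\begin{equation}\label{eq:PQ}
 \dtv(P,\widetilde Q)=o(\varepsilon).
\end{equation}

\medskip\noindent\emph{Step 4: a law of large numbers.}
From now on we work under $Q$. The density $L=d\widetilde Q/dQ$ is the stochastic exponential at time $T$ of the martingale $\ell=\sum_{i,e}\int h_e\,dM_{i,e}$. Put
\[
 H_t=\frac1{k^2}\sum_{i,e}I_{i,e}(t)\frac{(\nabla a_e\cdot\mu_t+\beta_e)^2}{a_e},\qquad
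 \bar v=\frac{kv_1+k(k-1)v_2}{k^2},
\]
so that $\|H_t\|_2\le C$. For $t<u$, write $\mu_u=\exp(J(u-t))\mu_t+\sum_j\mu^j_{t,u}$, where $\mu^j_{t,u}$ is the contribution of label $j$ during $(t,u]$. Dropping the first term changes $H_u$ by at most $C\exp(-c(u-t))$ in $L^2$.

Given the past up to time $t$, the pairs $(Y_j(u),\mu^j_{t,u})$ are independent, and the $\mu^j_{t,u}$ are centred with bounded fourth moments. The rates $a_e(Z(\cdot))$ converge to those of an irreducible finite chain, and the kernel defining $\mu$ decays exponentially. Hence, as $t\to\infty$ and $u-t\to\infty$, the conditional law of each pair converges to that of $(Y^\circ(0),\mu^\circ)$, whatever the value of $Y_j(t)$.

Expand the square in $H_u$. The $k$ terms involving one label give $v_1$ in the limit, the $k(k-1)$ terms containing $I_{i,e}(\nabla a_e\cdot\mu^j_{t,u})^2$ with $j\ne i$ give $v_2$, and the remaining terms have conditional mean zero. Therefore $\|E[H_u\mid\F_t]-\bar v\|_2\to0$, uniformly in $k$. It follows that $E[(H_t-\bar v)(H_u-\bar v)]\to0$, and so $T^{-1}\int_0^TH_t\,dt-\bar v\to0$ in $L^2$. Since $a_e(Z(t))\to a_e$, and the same argument applies on $[0,\theta T]$,
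\begin{equation}\label{eq:bracket}
 \varepsilon^{-2}\langle\ell\rangle_{\theta T}-\theta\bar v\longrightarrow0\quad\text{in }L^1,\qquad 0\le\theta\le1.
\end{equation}

\medskip\noindent\emph{Step 5: the likelihood ratio.}
Pass to a subsequence along which $\varepsilon\to\varepsilon_0$ and $\bar v\to v$. We have
\[
 \varepsilon^{-4}E\sum_{t\le T}|\delta\ell(t)|^4\le C\varepsilon^{-4}\,kT\,\frac{k^2}{V^4}=\frac C{kT}\longrightarrow0 .
\]
This is a Lyapunov condition, so by \eqref{eq:bracket} and the martingale central limit theorem \cite{Reb}, $\ell_T/\varepsilon$ converges in law to $\sqrt v\,\mathcal N$, where $\mathcal N$ is standard normal. The same estimate shows that $\max_t|\delta\ell(t)|/\varepsilon\to0$ and $[\ell]_T/\varepsilon^2\to v$ in probability. Consequently
\[
 \log L=\ell_T+\sum_{t\le T}\big(\log(1+\delta\ell(t))-\delta\ell(t)\big)=\ell_T-\tfrac12\varepsilon^2\big(v+o_Q(1)\big).
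\]

Recall that $\dtv(\widetilde Q,Q)=E(1-L)^+$. If $\varepsilon_0>0$, put $s=\varepsilon_0\sqrt v$. By bounded convergence, the distance tends to $E(1-\exp(s\mathcal N-s^2/2))^+=\erf(s/\sqrt8)$.

If $\varepsilon_0=0$, then $(1-L)^+/\varepsilon$ converges in law to $\sqrt v\,\mathcal N^+$. Since $|\delta\ell|\le\frac12$, this variable is at most $(|\ell_T|+[\ell]_T)/\varepsilon$, which is uniformly integrable by \eqref{eq:bracket}. So $\dtv(\widetilde Q,Q)/\varepsilon\to\sqrt{v/(2\pi)}$, which is also the limit of $\erf(\varepsilon\sqrt{\bar v/8})/\varepsilon$. In both cases, \eqref{eq:PQ} gives \eqref{eq:exact}.

\medskip
It remains to prove the last two assertions. Let $v_1,v_2>0$, so that $\bar v\ge\min\{v_1,v_2\}$. Suppose that $V,T,\varepsilon\to\infty$, fix $w>0$, and put
\[
 T'=\min\big\{T,\max\{V,(wV/k)^2\}\big\},\qquad k'=\min\big\{k,\lceil wV/\sqrt{T'}\rceil\big\}.
\]
Then $T'\to\infty$ and $k'\sqrt{T'}/V\to w$. The distance cannot increase when labels are discarded or the interval is shortened. Hence \eqref{eq:exact} gives $\liminf\dist\ge\erf(w\sqrt{\min\{v_1,v_2\}/8})$, and letting $w\to\infty$ shows that $\dist\to1$.

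Finally, if the uniform lower bound failed, there would be a sequence with $V,T\to\infty$ and $\dist/\min\{1,\varepsilon\}\to0$. Along a subsequence, $\varepsilon$ is either bounded or tends to infinity, and both cases contradict what has been proved. \qed

\subsection{Proof of Theorem~\ref{thm:stat}}

We are in regime (F) and use the original system, including its ties. Take $N=\lfloor cV\rfloor$ with $c$ small. For each status $\tau$ with $z^*_{\sigma(\tau)}>0$, we can place a class $L_\tau$ of $N$ labels of status $\tau$, with all labels on distinct molecules. We may assume that $2\le k\le N/2$ and that the given labels $1,\dots,k$ are among these. The labels within each class are exchangeable.

Let $w_i=\psi(Y_i^V)$, and let $p_\tau$ be the law of $\psi(Y)$ for the limit chain $Y$ started at $\tau$. By Theorem~\ref{thm:main} for one label, the law of $w_i$ is within $C/V$ of $p_\tau$ for $i\in L_\tau$. At a cost of $Ck/V$, we may therefore redefine $\psi$ for each class so that it takes only values $\gamma$ with $p_\tau(\gamma)>0$. From now on constants may depend on $\psi$.

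We first show that, for every $L\subseteq L_\tau$ and every value $\gamma$,
\begin{equation}\label{eq:fourth}
 \Big\|\sum_{i\in L}\big(\one_{\{w_i=\gamma\}}-p_\tau(\gamma)\big)\Big\|_4\le C\sqrt{|L|}.
\end{equation}
For a trajectory $\omega$, let $\varphi_t(\omega)$ be the probability that $\psi=\gamma$ when $\omega|_{[0,t]}$ is continued by the limit chain. Let $\nabla_e\varphi_t\in[-1,1]$ be the change in $\varphi_t$ caused by a move $e$ at time $t$. Between jumps, conditioning on the next jump shows that $\varphi_t$ is absolutely continuous with derivative $-\sum_{e:\tau(e)=\omega(t)}a_e(Z(t))\nabla_e\varphi_t$. Hence, with $N_{i,e}$ and $I_{i,e}$ now referring to $Y_i^V$, we have the pathwise identity
\[
 \one_{\{w_i=\gamma\}}-p_\tau(\gamma)=\sum_e\int_0^T\nabla_e\varphi_t(Y_i^V)\,\big(dN_{i,e}-I_{i,e}\,a_e(Z(t))\,dt\big).
\]
Sum over $i\in L$ and compensate by the true rates. This gives a martingale with jumps at most $n$ and predictable variation $O(|L|)$, plus a term bounded by $C|L|\int_0^T(|D_t|+1/V)\,dt$. Since $|L|\le CV$, \eqref{eq:fourth} follows from \eqref{eq:BR} and Lemma~\ref{lem:moments}.

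Let $U$ be the vector with entries $U_\tau(\gamma)=N^{-1}\sum_{i\in L_\tau}\one_{\{w_i=\gamma\}}-p_\tau(\gamma)$. Then $|EU|\le C/V$ and $\|U\|_4\le CV^{-1/2}$. Put $\mathcal G_j=\sigma(w_1,\dots,w_j)$ and $u_j=E[U\mid\mathcal G_j]$.

Fix $j<k$ and write $\tau=\tau_{j+1}$. Let $\widehat p_j$ be the empirical law of the $w_i$ with $i\in L_\tau\setminus\{1,\dots,j\}$, and let $\nu_j$ be the conditional law of $w_{j+1}$ given $\mathcal G_j$. By exchangeability,
\[
 \nu_j=E[\widehat p_j\mid\mathcal G_j],\qquad E[U\one_{\{w_{j+1}=\gamma\}}\mid\mathcal G_j]=E[U\,\widehat p_j(\gamma)\mid\mathcal G_j].
\]
Bayes' rule, Lemma~\ref{lem:cov} and \eqref{eq:fourth} now give
\[
 E|u_{j+1}-u_j|^2=E\sum_\gamma\frac{|\Cov(U,\widehat p_j(\gamma)\mid\mathcal G_j)|^2}{\nu_j(\gamma)}
 \le C\|U\|_4^2\sum_\gamma\frac{\|\widehat p_j(\gamma)-p_\tau(\gamma)\|_4^2}{p_\tau(\gamma)}\le\frac C{V^2}.
\]
Since $(u_j)$ is a martingale, $E|u_j|^2\le C(j+1)/V^2$.

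With $L=L_\tau\cap\{1,\dots,j\}$, we have
\[
 (N-|L|)\big(\nu_j(\gamma)-p_\tau(\gamma)\big)=N\,E[U_\tau(\gamma)\mid\mathcal G_j]-\sum_{i\in L}\big(\one_{\{w_i=\gamma\}}-p_\tau(\gamma)\big).
\]
Another use of \eqref{eq:fourth} gives $E|\nu_j-p_\tau|^2\le C(j+1)/V^2$. By the chain rule, the entropy of $(w_1,\dots,w_k)$ relative to $\bigotimes_ip_{\tau_i}$ is at most
\[
 \sum_{j<k}E\sum_\gamma\frac{(\nu_j(\gamma)-p_{\tau_{j+1}}(\gamma))^2}{p_{\tau_{j+1}}(\gamma)}\le\frac{Ck^2}{V^2}.
\]
Pinsker's inequality completes the proof. \qed

\end{document}
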